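\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{One-sided conditions on topological rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an $F$-algebra is left Noetherian if and only if all of its left ideals are closed, settling the one-sided case of a problem studied by \.Zelazko. This follows from a dichotomy: a completely metrizable ring has either an open group of units or a densely ordered chain of left ideals. We also construct a complete locally convex algebra in which the right invertible elements form an open set but the units do not. Thus Kaplansky's one-sided $Q$-rings need not be $Q$-rings.
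\end{abstract}

\maketitle

\section{Introduction}

In a complete topological ring, algebraic finiteness conditions tend to have topological consequences. The standard example is that every ideal of a Noetherian Banach algebra is closed. Over $\R$ or $\C$, this leads to the theorem that such an algebra is finite-dimensional, due to Grauert and Remmert \cite{GR71} in the commutative case and to Sinclair and Tullo \cite{ST74} in general. Over a non-archimedean field, it is the starting point of the theory of finite modules over affinoid algebras (see \cite[3.7.2]{BGR84}).

The proof that ideals are closed begins with the geometric series, which shows that every element near $1$ is invertible. Without a submultiplicative norm this can fail, as it does in the algebra of entire functions. One therefore has to ask which algebraic conditions force the group of units to be open. In this paper, we consider two conditions which involve only one side of the ring.

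All rings are associative and unital. Topological rings are Hausdorff, and their multiplication is jointly continuous. An \textbf{$F$-algebra} is a completely metrizable topological algebra over $\R$ or $\C$, not necessarily separable or locally convex. A \textbf{Polish ring} is a separable completely metrizable topological ring. Following Kaplansky \cite{Kap47}, a topological ring $R$ is a \textbf{$Q$-ring} if its group of units $R^\times$ is open. It is a \textbf{$Q_l$-ring} if its left invertible elements form an open set, and a \textbf{$Q_r$-ring} if its right invertible elements do.

The first condition is the ascending chain condition on left ideals. \.Zelazko proved that a commutative $F$-algebra is Noetherian if and only if all of its ideals are closed \cite{Zel00}. He later proved that an $F$-algebra is both left and right Noetherian if and only if all of its left and right ideals are closed \cite{Zel05}. Choukri, El Kinani and Oudadess \cite{CEO05} showed that all left ideals of an $F$-algebra are closed if and only if it is left Noetherian \emph{and} a $Q$-ring. These results leave open whether the one-sided chain condition suffices by itself, and to our knowledge the problem has remained open since. We show that it does.

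\begin{thm}\label{closed}
Let $R$ be an $F$-algebra. Then the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $R$ is left Noetherian.
\item Every left ideal of $R$ is closed.
\end{enumerate}
The implication from (1) to (2) also holds for every Polish ring.
\end{thm}

The same conclusion holds for submodules of finitely generated modules (see Theorem~\ref{modules}). The main step is the following dichotomy, which needs neither scalars nor separability.

\begin{thm}\label{dichotomy}
Let $R$ be a completely metrizable ring. Then at least one of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item $R$ is a $Q$-ring.
\item $R$ has a chain of left ideals of order type $\Q$.
\end{enumerate}
\end{thm}

The failure of (2) is equivalent to $R$ having left Krull dimension, which is weaker than being left Noetherian. To prove the theorem, we multiply non-units which tend rapidly to $1$, arranging the factors in the order type of $\Q$. At a generic Dedekind cut, the partial products on one side give principal left ideals, and those on the other side give left annihilators. If (2) fails, then these two families split the ring, and this forces some of the factors to be invertible.

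The second condition is the one-sided $Q$-property itself. Every $Q$-ring is both a $Q_l$-ring and a $Q_r$-ring, and it is an old question whether Kaplansky's three classes are actually different. For $F$-algebras they coincide: \.Zelazko \cite{Zel06}, improving on \cite{Zel04}, showed that an $F$-algebra is a $Q$-ring as soon as its maximal left ideals are closed. We know of no earlier example separating the classes. We show that they differ even for locally convex algebras.

\begin{thm}\label{example}
There is a complex algebra $T$ with two locally convex algebra topologies, one complete and one metrizable, such that in each of them:
\begin{enumerate}[label=(\arabic*)]
\item the set of right invertible elements is open;
\item neither the set of left invertible elements nor the set of units is open.
\end{enumerate}
\end{thm}

No example can be completely metrizable (see Proposition~\ref{oneSided}). The three theorems are proved in Section~\ref{proofs}.

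\section{Completely metrizable rings}

Let $R$ be a topological ring. If $1$ is an interior point of the set of right invertible elements, then $R$ is a $Q_r$-ring. Indeed, if $ab = 1$ and $a'$ is close enough to $a$, then $a'b$ is right invertible, and hence so is $a'$. The same holds on the left. Similarly, $R$ is a $Q$-ring if and only if $1$ is not in the closure of the set of non-units.

If $R$ is completely metrizable, then it has a compatible complete metric $d$ which is invariant under addition \cite{Kle52}. We write $\|a\| = d(a,0)$.

We will need infinite products whose factors are arranged along a countable linear order. For subsets $I$ and $J$ of a linear order, we write $I < J$ if every element of $I$ is less than every element of $J$.

\begin{lem}\label{products}
Let $R$ be a completely metrizable ring, let $X \subseteq R$ be a set with $1 \in \overline X$, and let $D$ be a countably infinite linear order. Then there is a continuous map $I \mapsto x_I$ from the Cantor space of subsets of $D$ to $R$ such that
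\begin{enumerate}[label=(\roman*)]
\item $x_\varnothing = 1$, and $x_{\{q\}} \in X$ for every $q \in D$;
\item $x_{I \cup J} = x_I x_J$ whenever $I < J$.
\end{enumerate}
\end{lem}

\begin{proof}
Enumerate $D$ without repetition as $(q_k)_{k \in \N}$, and let $D_k = \{q_i : i < k\}$. We choose the elements $x_{\{q_k\}} \in X$ recursively. For a finite set $F$, the element $x_F$ will be the product of the $x_{\{q\}}$ for $q \in F$, taken in increasing order.

At stage $k$, each $F \subseteq D_k$ splits into the part below $q_k$ and the part above $q_k$. This gives elements $a$ and $b$, already determined, with
\[
x_F = ab \qquad\text{and}\qquad x_{F \cup \{q_k\}} = a\, x_{\{q_k\}}\, b .
\]
There are only finitely many such $F$, and $1 \in \overline X$. So we can choose $x_{\{q_k\}} \in X$ with
\[
\|x_{F \cup \{q_k\}} - x_F\| < 2^{-k} \qquad\text{for every } F \subseteq D_k .
\]
The maps $I \mapsto x_{I \cap D_k}$ are locally constant, and they converge uniformly. Their limit $I \mapsto x_I$ is continuous and agrees with the previous definition on finite sets. Property (ii) holds for finite sets, so it holds in general by continuity of multiplication.
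\end{proof}

This kind of recursion is well known. Products indexed by $\N$ are used in \.Zelazko's work on $F$-algebras, and an additive version is used by Frisch and Shinko \cite[Section 5]{FS20} to construct embeddings into Polish modules. Products over dense orders are familiar from the study of the Hawaiian earring group \cite{CC00}.

The case $D = \N$ already gives the following. For $F$-algebras, it is contained in \cite{Zel06}.

\begin{prop}\label{oneSided}
Every completely metrizable $Q_l$-ring or $Q_r$-ring is a $Q$-ring.
\end{prop}

\begin{proof}
By symmetry, we can assume that $R$ is a $Q_l$-ring. Suppose that it is not a $Q$-ring. Apply Lemma~\ref{products} with $X = R \setminus R^\times$ and $D = \N$, and let $y_n = x_{[n,\infty)}$. Then $y_n \to 1$, so there are $m \in \N$ and $b \in R$ with $by_m = 1$.

For $n > m$, let $b_n = b\,x_{[m,n)}$. Then $b_n y_n = 1$, and $b_n \to b y_m = 1$. So for all large $n$, the element $b_n$ is left invertible as well as right invertible, and hence $y_n$ is a unit. Since $y_n = x_{\{n\}} y_{n+1}$, it follows that $x_{\{n\}}$ is a unit for large $n$, a contradiction.
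\end{proof}

We will also use the \textbf{open mapping theorem} in two forms. A continuous surjective homomorphism between Polish groups is open \cite[1.2.6]{BK96}. A continuous linear surjection between completely metrizable real or complex topological vector spaces is open \cite[2.12]{Rud91}.

\section{Rings with Krull dimension}

A ring \textbf{has left Krull dimension} if it has no chain of left ideals of order type $\Q$. This agrees with the usual definition in terms of deviation (see \cite[Section 6.1]{MR87}), but we will only use the condition on chains. Clearly every left Noetherian ring has left Krull dimension. The first two parts of the next lemma are standard.

\begin{lem}\label{krull}
Let $R$ be a ring with left Krull dimension.
\begin{enumerate}[label=(\roman*)]
\item $R$ contains no infinite direct sum of nonzero left ideals.
\item Every left or right invertible element of $R$ is a unit. In particular, if a finite product is a unit, then so is each factor.
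\item If $f$ is an order-preserving map from an open interval $J \subseteq \R$ to the set of left ideals of $R$, then $f$ is locally constant on a dense open subset of $J$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), such a sum would contain a direct sum $\bigoplus_{q \in \Q} C_q$ of nonzero left ideals. Then the left ideals $\bigoplus_{q < r} C_q$, for $r \in \Q$, would form a chain of order type $\Q$.

For (ii), we use Jacobson's idempotents \cite{Jac50}. Suppose that $ab = 1$ and that $e = 1 - ba$ is nonzero. Then $e^2 = e$ and $ae = eb = 0$. So the elements $e_n = b^n e a^n$ are orthogonal idempotents, and they are nonzero since $a^n e_n b^n = e$. Thus the sum $\sum_n Re_n$ is direct, contradicting (i). For the last assertion, note that if $uv$ is a unit, then $u$ is right invertible and $v$ is left invertible.

For (iii), suppose that $J' \subseteq J$ is a nonempty open interval containing no point near which $f$ is constant. If $s < t$ in $J'$ and $f(s) = f(t)$, then $f$ is constant on $[s,t]$, which is impossible. So $f$ is strictly increasing on $J'$, and $f(J' \cap \Q)$ is a chain of order type $\Q$.
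\end{proof}

\section{Special cases}

We record some consequences of the main theorems, along with examples showing that their hypotheses are needed. Nothing in Section~\ref{proofs} depends on this section.

\subsection{$F$-algebras}
A left Noetherian $F$-algebra need not be right Noetherian. An example is the triangular algebra
\[
\begin{pmatrix} \C[[t]] & \C[[t]] \\ 0 & \C \end{pmatrix}
\]
with the topology of coefficientwise convergence. It is a finitely generated left $\C[[t]]$-module, but every linear subspace of its upper right corner is a right ideal. In particular, some of its right ideals are not closed. However, the maximal ones always are:

\begin{cor}
Let $R$ be a completely metrizable ring with left Krull dimension. Then the maximal left ideals, the maximal right ideals and the Jacobson radical of $R$ are closed.
\end{cor}

\begin{proof}
By Theorem~\ref{dichotomy}, the set $R^\times$ is open. So the closure of a proper one-sided ideal contains no unit, and is again proper. The radical is the intersection of the maximal left ideals.
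\end{proof}

Theorem~\ref{closed} also holds for $F$-algebras without a unit, since adjoining a unit preserves the ascending chain condition on left ideals. On the other hand, Krull dimension cannot be replaced by condition (i) of Lemma~\ref{krull}. The entire functions form an $F$-algebra which is an integral domain, and its non-units $1 + \lambda z$, for $\lambda \neq 0$, accumulate at $1$.

\subsection{Finitely generated modules}
Just as for Noetherian Banach algebras, the topology of a finitely generated module is determined by its algebraic structure.

\begin{cor}
Let $R$ be a left Noetherian $F$-algebra (respectively, Polish ring). Then every finitely generated left $R$-module has a unique completely metrizable (respectively, Polish) module topology. Every homomorphism between such modules is continuous, has closed image, and is open onto its image.
\end{cor}

\begin{proof}
Let $\pi \colon R^n \to M$ be a surjective homomorphism. Its kernel is closed by Theorem~\ref{modules}, so the quotient topology on $M$ is of the required kind. For any topology of this kind, $\pi$ is continuous and hence open, which proves uniqueness. If $f \colon M \to M'$ is a homomorphism, then $f\pi$ is continuous, and thus so is $f$. Its image is closed by Theorem~\ref{modules}, so the open mapping theorem applies to it.
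\end{proof}

\subsection{Rings without scalars}
For a commutative topological ring $K$ and a topological $K$-module $M$, let $K \ltimes M$ denote $K \times M$ with the multiplication $(k,v)(k',v') = (kk', kv' + k'v)$.

Separability is needed in the last assertion of Theorem~\ref{closed}. Let $\sigma$ be a field automorphism of $\C$ with $\sigma(\sqrt[4]{2}) = i\sqrt[4]{2}$, and let $K = \sigma(\R)$. Then $K$ is dense in $\C$, and $[\C : K] = 2$. Give $K$ the discrete topology and $\C$ its usual topology. Then $K \ltimes \C$ is completely metrizable and Noetherian, but its ideal $0 \times K$ is not closed.

The converse of that assertion fails, even for nondiscrete rings. The nonzero ideals of $\Z_p \ltimes \Q_p$ are $0 \times p^n\Z_p$ for $n \in \Z$, the ideal $0 \times \Q_p$, and $p^n\Z_p \times \Q_p$ for $n \in \N$. So this Polish ring has Krull dimension and all of its ideals are closed, but it is not Noetherian.

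\begin{prob}
Is there an algebraic characterization of the Polish rings in which every left ideal is closed?
\end{prob}

\subsection{Polynomials}
Neither completeness nor metrizability can be dropped from Theorem~\ref{dichotomy}. The algebra $\C[t]$ is Noetherian, and it is not a $Q$-ring in any algebra topology, since $1 + \lambda t \to 1$ as $\lambda \to 0$. It is a normed algebra under the supremum norm on $[0,1]$, in which the ideal generated by $t - 2$ is dense. It is also a complete topological algebra under its finest locally convex topology.

\section{Proof of the main theorems}
\label{proofs}

\subsection{The dichotomy}
For $a \in R$, we write $\ell(a) = \{b \in R : ba = 0\}$ for the left annihilator of $a$.

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Suppose that $R$ has left Krull dimension and is not a $Q$-ring. Apply Lemma~\ref{products} with $X = R \setminus R^\times$ and $D = \Q$. For real numbers $s < t$, let
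\[
x(s,t) = x_{(s,t] \cap \Q}.
\]
Then
\[
x(r,u) = x(r,s)\,x(s,u) \qquad\text{whenever } r < s < u.
\]
Each $x(s,t)$ has a factor in $X$. So by Lemma~\ref{krull}(ii), no $x(s,t)$ is left invertible.

For rational numbers $r$ and $u$, consider the maps
\[
t \mapsto \ell(x(r,t)) \ \text{ on } (r,\infty),
\qquad\qquad
t \mapsto R\,x(t,u) \ \text{ on } (-\infty,u).
\]
They are order-preserving, so by Lemma~\ref{krull}(iii), each is locally constant outside a nowhere dense set. There are countably many of these maps. By the Baire category theorem, we can fix an irrational $s$ such that for all rationals $r < s < u$, both maps are constant near $s$.

From now on, $r$ ranges over the rationals below $s$, and $u$ ranges over the rationals above $s$. Define left ideals
\[
A_r = R\,x(r,s), \qquad B_u = \ell(x(s,u)), \qquad A = \bigcup_r A_r .
\]
The union is a left ideal because $A_r$ increases with $r$. Since $s$ is irrational, the sets $(r,s] \cap \Q$ decrease to $\varnothing$ as $r$ increases to $s$. Thus $x(r,s) \to 1$, and so $1 \in \overline A$.

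We make three claims.
\begin{enumerate}[label=(\alph*)]
\item For every $r$, there is some $u$ with $A_r \cap B_u = 0$.
\item For every $u$, there is some $r$ with $A_r + B_u = R$.
\item There is some $u$ with $A \cap B_u = 0$.
\end{enumerate}

For (a), the choice of $s$ gives $u$ with $\ell(x(r,u)) = \ell(x(r,s))$. If $a\,x(r,s) \in B_u$, then $a\,x(r,u) = 0$, and hence $a\,x(r,s) = 0$.

For (b), the choice of $s$ gives $r$ with $R\,x(r,u) = R\,x(s,u)$. So there is some $a \in R$ with
\[
x(s,u) = a\,x(r,s)\,x(s,u).
\]
This says that $1 - a\,x(r,s) \in B_u$, and thus $1 \in A_r + B_u$.

Suppose that (c) fails. We choose $r_n$, $u_n$ and $c_n$ recursively, starting with any $r_0$. Given $r_n$, use (a) to choose $u_n$ with $A_{r_n} \cap B_{u_n} = 0$. Then choose a nonzero $c_n \in A \cap B_{u_n}$, and choose $r_{n+1} > r_n$ with $c_n \in A_{r_{n+1}}$. For every $n$, we have
\[
(Rc_0 + \cdots + Rc_{n-1}) \cap Rc_n \subseteq A_{r_n} \cap B_{u_n} = 0 .
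\]
So the sum $\sum_n Rc_n$ is direct, contradicting Lemma~\ref{krull}(i). This proves (c).

Now fix $u$ as in (c). By (b), there is some $r$ such that $1 = e + f$ with $e \in A_r$ and $f \in B_u$. For every $a \in A$, we have
\[
af = a - ae \in A \cap B_u = 0 .
\]
Since $1 \in \overline A$, it follows that $f = 0$. Thus $1 \in A_r$, which means that $x(r,s)$ is left invertible. This is a contradiction.
\end{proof}

\subsection{Closed submodules}
Once the dichotomy is applied to matrix rings, the classical argument for Banach modules (see \cite[3.7.2]{BGR84}) goes through.

\begin{thm}\label{modules}
Let $R$ be a left Noetherian topological ring, and let $M$ be a finitely generated topological left $R$-module. Suppose that one of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item $R$ is an $F$-algebra and $M$ is completely metrizable.
\item $R$ and $M$ are Polish.
\end{enumerate}
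Then every submodule of $M$ is closed.
\end{thm}

\begin{proof}
Let $N \subseteq M$ be a submodule. Its closure $\overline N$ is a submodule of a Noetherian module, so it has generators $g_1, \ldots, g_n$. The map
\[
\pi \colon R^n \to \overline N, \qquad (a_j)_j \mapsto \sum_j a_j g_j
\]
is continuous and surjective. In either case, it is open by the open mapping theorem.

The matrix ring $M_n(R)$ is completely metrizable. It is left Noetherian, since it is a finitely generated left $R$-module. So it is a $Q$-ring by Theorem~\ref{dichotomy}. Fix a neighborhood $U$ of $0$ in $R$ such that $1 - v$ is invertible for every matrix $v \in M_n(R)$ with entries in $U$.

For each $i$, the set $g_i - \pi(U^n)$ is a neighborhood of $g_i$ in $\overline N$, so it meets $N$. Thus there are $v_{ij} \in U$ with
\[
h_i := g_i - \sum_j v_{ij} g_j \in N .
\]
In terms of column vectors, this says that $h = (1-v)g$. Hence $g = (1-v)^{-1}h$, so every $g_i$ lies in $N$, and $N = \overline N$.
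\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
Taking $M = R$ in Theorem~\ref{modules} shows that (1) implies (2), both for $F$-algebras and for Polish rings.

The converse is the usual category argument. Suppose that every left ideal of an $F$-algebra is closed, and let $(L_n)_n$ be an increasing sequence of left ideals. Its union $L$ is closed, so by the Baire category theorem, some $L_n$ has nonempty interior in $L$. Since $L_n$ is a linear subspace, we get $L_n = L$.
\end{proof}

\subsection{A $Q_r$-ring which is not a $Q$-ring}
We use the following theorem of Sebasti\~ao e Silva \cite{Seb55} (see also \cite{Kom67}).

\begin{thm}[Sebasti\~ao e Silva]\label{silva}
Let $E_1 \subseteq E_2 \subseteq \cdots$ be Banach spaces with compact inclusion maps. Give $E = \bigcup_n E_n$ the finest locally convex topology for which every inclusion $E_n \to E$ is continuous. Then $E$ is Hausdorff and complete, and a set $W \subseteq E$ is open if and only if $W \cap E_n$ is open in $E_n$ for every $n$.
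\end{thm}

The same construction applied to the spaces $E_n \times E_n$ gives the product topology on $E \times E$, because a seminorm on $E \times E$ is continuous if and only if its restrictions to the two factors are. So a map on $E \times E$ is continuous as soon as it is continuous on each $E_n \times E_n$.

Our example is an algebra of Toeplitz-type operators whose symbols are germs of meromorphic functions. Locally convex topologies on such fields of functions go back to Williamson \cite{Wil54} and Waelbroeck \cite{Wae71}.

\begin{proof}[Proof of Theorem~\ref{example}]
Let $V$ be the ring of complex power series $f = \sum_i f_i z^i$ with positive radius of convergence. Every nonzero element of $V$ has the form $z^m h$, where $h$ is a unit of $V$. Let $S \colon V \to V$ be the backward shift, given by $Sf = (f - f_0)/z$.

\medskip
\emph{The algebra.}
Let $T_n$ be the space of linear maps $a \colon V \to V$ such that
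\[
a(z^n f) = a(z^n) f \qquad\text{for every } f \in V .
\]
Then $T_n \subseteq T_{n+1}$, and $S \in T_1$. Every $a \in T_n$ satisfies
\begin{equation}\label{formula}
a(f) = \sum_{i < n} f_i\, a(z^i) + (S^n f)\, a(z^n),
\end{equation}
and the map $a \mapsto (a(z^i))_{i \le n}$ is a linear bijection from $T_n$ to $V^{n+1}$. If $a \in T_n$ and $b \in T_m$, then
\[
ab(z^{n+m} f) = a\bigl(z^n\, b(z^m) f\bigr) = a(z^n)\, b(z^m)\, f,
\]
so $ab \in T_{n+m}$. Thus $T = \bigcup_n T_n$ is a unital algebra under composition.

\medskip
\emph{The complete topology.}
For $n \ge 1$, let $V_n \subseteq V$ be the Banach algebra of all $f$ with
\[
\|f\|_n := \sum_i |f_i|\, 2^{-ni} < \infty .
\]
Then $V = \bigcup_n V_n$, the inclusions $V_n \to V_{n+1}$ are compact, and $S$ is bounded on each $V_n$. Let
\[
E_n = \{a \in T_n : a(z^i) \in V_n \text{ for every } i \le n\},
\]
with the norm $\max_{i \le n} \|a(z^i)\|_n$. This is a Banach space isomorphic to $V_n^{n+1}$.

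By \eqref{formula}, the map $(a,f) \mapsto a(f)$ is a bounded bilinear map from $E_n \times V_n$ to $V_n$. In particular, for every $i \in \N$, the map $a \mapsto a(z^i)$ is bounded from $E_n$ to $V_n$. It follows that $E_n \subseteq E_{n+1}$ with compact inclusion, and that $T = \bigcup_n E_n$. Since $ab(z^i) = a(b(z^i))$, it also follows that composition is a bounded bilinear map from $E_n \times E_n$ to $E_{2n}$.

Give $T$ the topology of Theorem~\ref{silva}. Then $T$ is a complete Hausdorff locally convex space, and its multiplication is jointly continuous.

\medskip
\emph{Right invertible elements.}
Let $W$ be the set of $a \in T$ which are surjective as maps $V \to V$. Clearly $W$ contains every right invertible element. We show that every element of $W$ is right invertible, and that $W$ is open.

Let $a \in W \cap E_n$. Then $a(z^n) \neq 0$, since otherwise $a$ would have finite rank. Write $a(z^n) = z^m h$, where $h$ is a unit of $V$. For each $j < m$, choose $g_j \in V$ with $a(g_j) = z^j$. Define a linear map $b \colon V \to V$ by
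\[
b(z^j) = g_j \ \text{ for } j < m,
\qquad\qquad
b(z^m f) = z^n h^{-1} f \ \text{ for } f \in V .
\]
Then $b \in T_m$ and $ab = 1$, so $a$ is right invertible.

Since $a(z^n V) = z^m V$ and $a$ is surjective, the following two conditions hold for $a' = a$:
\begin{enumerate}[label=(\roman*)]
\item the coefficient of $z^m$ in $a'(z^n)$ is nonzero;
\item the elements $a'(z^i)$, for $i < n$, span the finite-dimensional space $V/z^m V$.
\end{enumerate}
These conditions define an open set of $a' \in E_n$. If $a'$ is in this set, then (i) gives $a'(z^n V) = a'(z^n)V \supseteq z^m V$, and then (ii) shows that $a'$ is surjective. Thus $W \cap E_n$ is open in $E_n$ for every $n$. By Theorem~\ref{silva}, the set $W$ is open, which proves (1).

\medskip
\emph{Left invertible elements.}
For $\lambda \neq 0$, the nonzero series $f = \sum_i \lambda^{-i} z^i$ lies in $V$ and satisfies $(1 - \lambda S)f = 0$. So $1 - \lambda S$ is not left invertible. Since $1 - \lambda S \to 1$ as $\lambda \to 0$, this proves (2).

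\medskip
\emph{The metrizable topology.}
Let $c_{ij}(a)$ be the coefficient of $z^j$ in $a(z^i)$. The functionals $c_{ij}$ are continuous on $T$, and they separate points by \eqref{formula}. Since $W$ is open and multiplication is jointly continuous, we can recursively choose continuous seminorms $p_0 \le p_1 \le \cdots$ on $T$ such that
\begin{enumerate}[label=(\roman*)]
\item $a \in W$ whenever $p_0(a - 1) < 1$;
\item $p_k(ab) \le p_{k+1}(a)\, p_{k+1}(b)$ for all $a, b \in T$;
\item $|c_{ij}(a)| \le p_k(a)$ whenever $i, j \le k$.
\end{enumerate}
By (ii) and (iii), these seminorms define a metrizable locally convex algebra topology on $T$. By (i), the set of right invertible elements is a neighborhood of $1$ in this topology, and hence it is open. We still have $1 - \lambda S \to 1$ as $\lambda \to 0$, so (2) holds as well.
\end{proof}

\end{document}
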